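\documentclass[final]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eqdef}{\overset{\mbox{\tiny{def}}}{=}}
\newcommand{\rth}{{\mathbb{R}^3}}
\newcommand{\sph}{{\mathbb{S}^2}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\title[An elementary proof of the propagation of $L^p$ estimates]{An elementary proof of the propagation of $L^p$ estimates for the Spatially Homogeneous Relativistic Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Jang and Yun that the $L^p$ norms of solutions to the spatially homogeneous relativistic Boltzmann equation with a cutoff \textit{hard ball} cross-section stay bounded for all time. The gain operator is controlled by one pointwise inequality and one substitution in a one-dimensional integral. Only the mass, the energy and the entropy are used. The resulting bound is uniform in $p$ and includes $p=\infty$. We obtain the underlying differential inequality with the weight $(v^0)^{1/2}$ in its damping term, and we show that it is false with any larger power, including the weight $v^0$ of the original statement.
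\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}
A dilute gas of particles moving at speeds close to that of light is described by the relativistic Boltzmann equation. When the gas is uniform in space, the probability density $f(t,v)$ of the momentum solves
\begin{equation}\label{eq}
\partial_t f=Q(f,f),\qquad f(0,v)=f_0(v),\qquad v\in\rth,\quad t\ge0 .
\end{equation}
In the \textit{center-of-momentum} representation, the collision operator is
\[
Q(f,f)(v)\eqdef\int_\rth dv_*\int_\sph d\omega\ v_{\phi}\,\sigma(g,\theta)\,[f(v')f(v'_*)-f(v)f(v_*)].
\]
We use units in which the rest mass and the speed of light equal $1$, so that the energy of a particle is $v^0\eqdef\sqrt{1+|v|^2}$. The \textit{relative momentum} $g$, the squared total energy $s$ in the center-of-momentum frame, and the M{\o}ller velocity $v_\phi$ are
\[
g=g(v,v_*)\eqdef\sqrt{|v-v_*|^2-(v^0-v_*^0)^2},\qquad s\eqdef g^2+4,\qquad v_\phi\eqdef\frac{g\sqrt s}{v^0v_*^0}.
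\]
With $P=v+v_*$ and $\gamma=(v^0+v_*^0)/\sqrt s$, the outgoing momenta are
\begin{equation}\label{post}
v'\eqdef\frac P2+\frac g2\Big(\omega+(\gamma-1)\frac{P\cdot\omega}{|P|^2}P\Big),\qquad v_*'\eqdef P-v',
\end{equation}
and the scattering angle $\theta\in[0,\pi]$ is given by
\begin{equation}\label{angle}
g^2\cos\theta=(v-v_*)\cdot(v'-v_*')-(v^0-v_*^0)(v'^0-v_*'^0).
\end{equation}

These formulas have the following meaning \cite{DeGroot,Strain}. The quantities $g$, $\theta$ and the measure $dv/v^0$ are Lorentz invariant. After the boost which makes the total momentum vanish, the four momenta become
\begin{equation}\label{com}
v=\tfrac g2 e,\quad v_*=-\tfrac g2 e,\quad v'=\tfrac g2\omega,\quad v_*'=-\tfrac g2\omega,\qquad\text{with }\cos\theta=e\cdot\omega,
\end{equation}
for some $e\in\sph$. Formula \eqref{post} is the result of boosting back.

\subsection{Previous results}
We refer to \cite{DeGroot,Glassey} for background on relativistic kinetic theory. The Cauchy problem for \eqref{eq} and its moments were studied by Lee and Rendall \cite{LR} and by Strain and Yun \cite{SY}.

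Uniform $L^p$ bounds for $1<p<\infty$ are due to Jang and Yun \cite{JY}. Their proof combines a relativistic Carleman representation, integral estimates on a collision hypersurface, the $H^1$ smoothing of the gain operator \cite{JYreg}, the Sobolev embedding, Riesz--Thorin interpolation, and the propagation of moments from \cite{SY}. Jang, Strain and Yun \cite{JSY} obtained $L^\infty$ bounds for data with $(v^0)^\rho f_0\in L^\infty$, $\rho>5/2$, also through a Carleman representation.

For the Newtonian equation, the $L^\infty$ and $L^p$ theories include the works of Arkeryd \cite{Ark}, Gustafsson \cite{Gus}, and Mouhot and Villani \cite{MV}. Desvillettes and Mouhot \cite{DM} derived $L^p$ estimates by elementary means, from Young's inequality, a splitting of the angles, and the change of variables $v\mapsto v'$ in the cancellation lemma of \cite{ADVW}. Alonso, Gamba and Taskovi\'c \cite{AGT} showed, for Maxwell molecules, that the entropy bound can simplify the estimate of the gain term. Alonso and Pavi\'c-\v{C}oli\'c \cite{AP} developed this idea for polyatomic mixtures, and reached $p=\infty$ as a limit.

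\subsection{Hypothesis on the collision cross-section}
We assume that
\begin{equation}\label{hyp}
\sigma(g,\theta)=g\,\sigma_0(\theta),\qquad \sigma_0\ge0,\qquad \sigma_0=0\ \text{ on }(\tfrac\pi2,\pi],\qquad \int_\sph\sigma_0(\theta)\,d\omega=1 .
\end{equation}
Here and below, $\int_\sph b(\theta)\,d\omega=2\pi\int_0^\pi b(\theta)\sin\theta\,d\theta$. The last condition in \eqref{hyp} only fixes the unit of time. The cross-section of \cite{JY} is the case $\sigma_0=C\sin\theta$ on $(0,\pi/2]$.

Put $B=B(v,v_*)\eqdef g\,v_\phi$. Then $Q(f,f)=Q^+(f,f)-fLf$, where
\[
Q^+(f,f)\eqdef\int_\rth dv_*\int_\sph d\omega\ B\sigma_0(\theta)f(v')f(v_*'),\qquad
Lf\eqdef\int_\rth dv_*\ Bf(v_*).
\]
We will use the standard weak form of the gain operator: for $f,\psi\ge0$,
\begin{equation}\label{weak}
\int_\rth Q^+(f,f)\,\psi\,dv=\int_\rth dv\int_\rth dv_*\int_\sph d\omega\ B\sigma_0(\theta)f(v)f(v_*)\psi(v').
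\end{equation}
It expresses the invariance of the measure $B\sigma_0\,d\omega\,dv_*\,dv$ under the exchange of the incoming and outgoing pairs; see \cite[Theorem 2]{Strain} or \cite{DeGroot}.

\subsection{Spaces}
As in \cite{JY}, the weighted norms are
\[
\|f\|_{L^p_k}^p\eqdef\int_\rth (v^0)^k|f|^p\,dv .
\]
For $E\geq 1$ and $H\in\mathbb R$, let $\KK(E,H)$ be the set of functions $f\ge0$ with
\[
\int_\rth f\,dv=1,\qquad \int_\rth v^0f\,dv\le E,\qquad \int_\rth f\log f\,dv\le H .
\]
A solution of \eqref{eq} which conserves mass and energy and obeys the $H$-theorem remains in $\KK(E,H)$ if it starts there. For $f\in\KK(E,H)$, Lemma \ref{kernel} and \eqref{weak} show that $Q^+(f,f)$ and $fLf$ have $L^1$ norm at most $8E$. We therefore understand \eqref{eq} in the integrated sense: for almost every $v$,
\[
f(t,v)=f_0(v)+\int_0^tQ(f,f)(\tau,v)\,d\tau\qquad\text{for all }t\ge0 .
\]

\subsection{Main results}
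Our result is the following.

\begin{theorem}\label{main}
Assume \eqref{hyp}. There are constants $\nu,M>0$, depending only on $E$, $H$ and $\sigma_0$, with the following property. Let $f$ solve \eqref{eq}, with $f(t)\in\KK(E,H)$ for all $t\ge0$. If $1<p<\infty$ and $f_0\in L^p$, then $\|f(t)\|_{L^p}^p$ is locally absolutely continuous on $[0,\infty)$, and for almost every $t$,
\begin{equation}\label{odi}
\frac d{dt}\|f\|_{L^p}^p\le\frac{p\nu}2\Big(M^p-\|f\|_{L^p_{1/2}}^p\Big).
\end{equation}
Moreover, if $1<p\le\infty$ and $f_0\in L^p$, then for all $t\ge0$,
\begin{equation}\label{bound}
\|f(t)\|_{L^p}\le\max\{\|f_0\|_{L^p},M\}.
\end{equation}
\end{theorem}

In the form used in \cite[Theorem 1.1]{JY}, this reads as follows.

\begin{corollary}\label{cor}
Assume \eqref{hyp}. Let $1<p<\infty$, $m\ge1$, and let $f_0\in L^1_m\cap L^p$ be a probability density. Let $f\geq 0$ be a solution of \eqref{eq} which conserves mass and energy and whose entropy never exceeds that of $f_0$. Then, for every $q\in(0,p)$,
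\begin{equation}\label{odiq}
\frac d{dt}\|f\|_{L^p}^p\le C_1\|f\|_{L^p}^q-C_2\|f\|_{L^p_{1/2}}^p\quad\text{a.e.},\qquad\text{and}\qquad \sup_{t\ge0}\|f(t)\|_{L^p}\le C_{f_0}.
\end{equation}
For a given cross-section, the positive constants $C_1$, $C_2$, $C_{f_0}$ depend only on $p$, $\|f_0\|_{L^1_m}$ and $\|f_0\|_{L^p}$, and $C_1$ also on $q$.
\end{corollary}

The hypotheses are weaker than those of \cite{JY}, where a specific $m=m(p,\eta)>1$ and a specific $\sigma_0$ are required. The conclusion differs in one place. The differential inequality is printed in \cite{JY} with $L^p_1$ instead of $L^p_{1/2}$, and \emph{in that form it is false}. The weight there comes from the bound $Lf\gtrsim v^0$ stated in \cite[Lemma 2.3]{JY}, whereas the true size of $Lf$ is $\sqrt{v^0}$ (Lemma \ref{loss}). Proposition \ref{sharp} gives a counterexample for every weight above $1/2$, so \eqref{odiq} is the strongest correct version in this respect. The uniform $L^p$ bound is unaffected.

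Let us explain the proof. By \eqref{weak}, we must integrate $f(v)f(v_*)f(v')^{p-1}$ over all collisions and absorb the result in the loss term. Collisions with small $\theta$ contribute little because $\sigma_0$ is integrable. Collisions with large $f(v_*)$ contribute little because the entropy is bounded. In the remaining collisions, either $f(v')$ is bounded, or $f(v_*)$ is a small fraction of $f(v')$. These cases are collected in the single inequality \eqref{pointwise}.

To integrate that inequality, one must trade $v'$ for an incoming momentum. This is the obstacle which led to the Carleman representation in \cite{JY}. The relativistic map $v\mapsto v'$ at fixed $\omega$ has a badly behaved Jacobian \cite{CJS}, and a direct transcription of the Newtonian cancellation lemma fails \cite{JS}. We never use this map. After integration in $\omega$, the quantity to be estimated is Lorentz invariant. We may then put $v_*$ at rest and average over rotations, and all that is left is the substitution $g\mapsto g\cos(\theta/2)$ on the half-line.

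The overall strategy is borrowed from the Newtonian theory. The pointwise treatment of the gain term follows \cite{DM}, the splitting of the angles appears in \cite{MV,DM,AGT}, and the use of the entropy and the limit $p\to\infty$ follow \cite{AGT,AP}. Radial symmetrization was applied to the Newtonian gain operator in \cite{AC}. The contribution of this paper is Proposition \ref{change}, a relativistic substitute for the change of variables of \cite{ADVW}, together with the reduction of the rest of the argument to \eqref{pointwise}. Apart from the standard collision identities recalled above, the proof is self-contained.

\subsection{Outline of the paper}
Section \ref{prelim} contains the bounds on $B$ and $Lf$ and the change of variables. In Section \ref{secgain} we estimate the gain operator. In Section \ref{secproof} we deduce Theorem \ref{main} and Corollary \ref{cor}, and then show that the weight $1/2$ is optimal.

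\section{Preliminary lemmas}\label{prelim}
We begin with the size of the kernel. The underlying bounds on $g$ and $s$ are those of Glassey and Strauss \cite[Lemma 3.1]{GS}.

\begin{lemma}\label{kernel}
We have $\ |v-v_*|^3(v^0v_*^0)^{-5/2}\le B\le8\sqrt{v^0v_*^0}$.
\end{lemma}
\begin{proof}
Let $x=v^0v_*^0$ and $y=v\cdot v_*$. Then $g^2=2(x-1-y)$ and $s=2(x+1-y)$, and $1+|y|\le x$ by the Cauchy--Schwarz inequality. Hence $s\le4x$ and
\[
xg^2\ge x^2-(1+y)^2=|v-v_*|^2+|v\times v_*|^2\geq |v-v_*|^2 .
\]
Both claims now follow from $g^3\le xB\le s^{3/2}$.
\end{proof}

The next lemma is also of a familiar type; compare \cite{Ark} and \cite[Lemma 3.3]{SY}. We prove it because the power of $v^0$ matters.

\begin{lemma}\label{loss}
There are $H_+,\nu>0$, depending only on $E$ and $H$, such that every $f\in\KK(E,H)$ satisfies
\begin{gather}
\int_{\{f>K\}}f\,dv\le\frac{H_+}{\log K}\qquad\text{for all }K>1,\label{ui}\\
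\nu\sqrt{v^0}\le Lf(v)\le8\sqrt{Ev^0}\qquad\text{for all }v\in\rth.\label{Lf}
\end{gather}
\end{lemma}
\begin{proof}
Distinguishing $f\ge e^{-v^0}$ from $f<e^{-v^0}$, we find $-f\log f\le v^0f+v^0e^{-v^0}$. Thus
\[
\int_{\{f>1\}}f\log f\,dv\le H_+\eqdef |H|+E+\int_\rth v^0e^{-v^0}dv,
\]
which gives \eqref{ui}. The upper bound in \eqref{Lf} follows from Lemma \ref{kernel}, since $\|f\|_{L^1_{1/2}}\le\sqrt E$.

By \eqref{ui}, a ball of radius $r$ carries mass at most $\frac43\pi r^3K+H_+/\log K$. Choose $K$ and then $r$ so that this is at most $1/4$. The set $\{v_*^0>4E\}$ also carries mass at most $1/4$. So, for each $v$, at least half of the mass lies in
\[
\{v_*:\ v_*^0\le4E,\ |v-v_*|\ge r\}.
\]
On this set $v^0\le v_*^0+|v-v_*|\le(1+4E/r)|v-v_*|$, and Lemma \ref{kernel} yields $B\ge2\nu\sqrt{v^0}$ with $2\nu\eqdef(1+4E/r)^{-3}(4E)^{-5/2}$.
\end{proof}

We now come to the change of variables.

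\begin{proposition}[Change of variables after angular integration]\label{change}
Let $b\ge0$ on $[0,\pi]$ and $F\ge0$ on $\rth$ be Borel functions. For each fixed $v_*$,
\begin{equation}\label{cos}
\int_\rth dv\int_\sph d\omega\ B\,b(\theta)F(v')\le\int_\sph\frac{b(\theta)\,d\omega}{\cos^7(\theta/2)}\ \int_\rth dv\ B\,F(v),
\end{equation}
and for each fixed $v$,
\begin{equation}\label{sin}
\int_\rth dv_*\int_\sph d\omega\ B\,b(\theta)F(v')\le\int_\sph\frac{b(\theta)\,d\omega}{\sin^7(\theta/2)}\ \int_\rth dv_*\ B\,F(v_*).
\end{equation}
\end{proposition}
\begin{proof}
Exchanging $v$ and $v_*$ at fixed $\omega$ preserves $B$ and $v'$, and turns $\theta$ into $\pi-\theta$; see \eqref{post} and \eqref{angle}. So \eqref{sin} follows from \eqref{cos}.

Multiply \eqref{cos} by $v_*^0$. The measure $v_*^0B\,dv=g^2\sqrt s\,dv/v^0$ and the angle $\theta$ are Lorentz invariant. So is the integration in $\omega$, because two center-of-momentum frames differ by a rotation, which preserves $d\omega$. Hence, for a proper orthochronous Lorentz transformation $\Lambda$ acting on momenta, each side takes the same value for $(\Lambda v_*,F)$ as for $(v_*,F\circ\Lambda)$. We may therefore assume that $v_*=0$. Both sides are then unchanged when $F$ is composed with a rotation. Averaging over rotations, we may assume that $F$ is radial, that is, $F(v)=G(g(v,0))$.

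For $v_*=0$ we have $v^0=1+g^2/2$ and $|v|=g\sqrt s/2$. In polar coordinates, therefore,
\[
B\,dv=g^2\sqrt s\cdot4\pi|v|\,dv^0=2\pi g^4(g^2+4)\,dg .
\]
In the frame \eqref{com}, the momenta $v'$ and $v_*$ have the same energy, so that
\[
g(v',v_*)=\tfrac g2|\omega+e|=cg,\qquad c\eqdef\cos(\theta/2).
\]
(This is a form of the Pythagorean identity of \cite{JY}.) Thus $F(v')=G(cg)$, and the left side of \eqref{cos} equals
\[
\int_\sph d\omega\ b(\theta)\int_0^\infty2\pi g^4(g^2+4)\,G(cg)\,dg .
\]
For $0<c\le1$, the substitution $g\mapsto g/c$ turns the inner integral into
\[
c^{-7}\int_0^\infty2\pi g^4(g^2+4c^2)\,G(g)\,dg\le c^{-7}\int_\rth B\,F(v)\,dv .\qedhere
\]
\end{proof}

\section{$L^p$ estimates on the gain operator}\label{secgain}
We state the estimate for a general nondecreasing function in place of $x^{p-1}$. The proof is the same, and this form allows us to truncate in Section \ref{secproof}.

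\begin{theorem}\label{gain}
Assume \eqref{hyp}, and let $\nu$ be as in Lemma \ref{loss}. There is $M>0$, depending only on $E$, $H$ and $\sigma_0$, such that
\begin{equation}\label{gainest}
\int_\rth Q^+(f,f)\,\varphi(f)\,dv\le\frac\nu2\Big(M\varphi(M)+\int_\rth\sqrt{v^0}\,f\varphi(f)\,dv\Big)
\end{equation}
for every $f\in\KK(E,H)$ and every nondecreasing $\varphi:[0,\infty)\to[0,\infty)$.
\end{theorem}
\begin{proof}
Put $F=f\varphi(f)$ and $N=\|F\|_{L^1_{1/2}}$. We abbreviate $f=f(v)$, $f_*=f(v_*)$, $f'=f(v')$, and similarly for other functions. For $\delta\in(0,\pi/2)$ and $K,M>1$, we claim that
\begin{equation}\label{pointwise}
ff_*\varphi(f')\le\big(\one_{\theta<\delta}+\one_{f_*>K}\big)f_*(F+F')+\varphi(M)ff_*+\one_{\theta\ge\delta}\,\frac KM\,fF'.
\end{equation}
Since $\varphi$ is nondecreasing, $f\varphi(f')\le\max\{F,F'\}$. So the first term on the right suffices if $\theta<\delta$ or $f_*>K$. The second suffices if $f'\le M$. In the remaining case $\theta\ge\delta$ and $f_*\le K\le Kf'/M$, and the third suffices.

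We integrate \eqref{pointwise} against $B\sigma_0\,d\omega\,dv_*\,dv$. By \eqref{weak}, the left side becomes the left side of \eqref{gainest}. Call the three integrals on the right $I_1$, $I_2$, $I_3$.

On the support of $\sigma_0$ we have $\cos^{-7}(\theta/2)\le2^{7/2}$. Hence \eqref{cos} and Lemma \ref{kernel} give, for $0\le b\le\sigma_0$ and $h\ge0$,
\[
\iiint B\,b(\theta)\,h_*(F+F')\,d\omega\,dv_*\,dv\le8(1+2^{7/2})\Big(\int_\sph b\,d\omega\Big)\|h\|_{L^1_{1/2}}N .
\]
We apply this with $(b,h)=(\sigma_0\one_{\theta<\delta},\,f)$ and with $(b,h)=(\sigma_0,\,f\one_{f>K})$. By the Cauchy--Schwarz inequality and \eqref{ui}, the two norms $\|h\|_{L^1_{1/2}}$ are at most $\sqrt E$ and $\sqrt{EH_+/\log K}$. Therefore
\[
I_1\le100\sqrt E\,\bigg(\int_\sph\sigma_0\one_{\theta<\delta}\,d\omega+\sqrt{\frac{H_+}{\log K}}\bigg)N .
\]
By Lemma \ref{kernel}, and by \eqref{sin} with $b=\sigma_0\one_{\theta\ge\delta}$ for $I_3$,
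\[
I_2\le8E\varphi(M),\qquad I_3\le\frac{8\sqrt E\,K}{M\sin^7(\delta/2)}\,N .
\]
Choose $\delta$ small and $K$ large, so that the coefficient of $N$ in the bound for $I_1$ is at most $\nu/4$. Then choose $M\ge16E/\nu$ so large that the same holds for $I_3$. None of these choices depends on $f$ or $\varphi$, and \eqref{gainest} follows.
\end{proof}

\section{Propagation of $L^p$ estimates}\label{secproof}
With $\varphi(x)=x^{p-1}$, Theorem \ref{gain} and \eqref{Lf} give \eqref{odi} formally. A truncation justifies the computation for every solution, without assuming that $f(t)\in L^p$.

\begin{proof}[Proof of Theorem \ref{main}]
Subtracting the loss term from \eqref{gainest} and using \eqref{Lf}, we get
\begin{equation}\label{full}
\int_\rth Q(f,f)\,\varphi(f)\,dv\le\frac\nu2\Big(M\varphi(M)-\int_\rth\sqrt{v^0}\,f\varphi(f)\,dv\Big)
\end{equation}
whenever the last integral is finite. It is finite for $\varphi_n(x)=\min\{x,n\}^{p-1}$. The function $\beta_n(x)=p\int_0^x\varphi_n$ is $C^1$ and Lipschitz, so the chain rule in $t$ and Fubini's theorem give
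\begin{equation}\label{chain}
\int_\rth\beta_n(f(t))\,dv=\int_\rth\beta_n(f_0)\,dv+p\int_0^t\!\!\int_\rth Q(f,f)\,\varphi_n(f)\,dv\,d\tau .
\end{equation}
Insert \eqref{full} and let $n\to\infty$. By monotone convergence,
\[
\|f(t)\|_{L^p}^p+\frac{p\nu}2\int_0^t\|f\|_{L^p_{1/2}}^p\,d\tau\le\|f_0\|_{L^p}^p+\frac{p\nu}2M^p\,t<\infty .
\]
By \eqref{gainest} and \eqref{Lf}, both $f^{p-1}Q^+(f,f)$ and $f^pLf$ are then integrable on $[0,t]\times\rth$, and we may let $n\to\infty$ in \eqref{chain} itself. Thus $y(t)\eqdef\|f(t)\|_{L^p}^p$ is locally absolutely continuous, with $y'=p\int Q(f,f)f^{p-1}dv$ almost everywhere. Now \eqref{odi} is \eqref{full} with $\varphi(x)=x^{p-1}$.

Since $v^0\ge1$, \eqref{odi} implies $y'\le\frac{p\nu}2(M^p-y)$. Hence $y(t)\le\max\{y(0),M^p\}$, which is \eqref{bound} for $p<\infty$. If $f_0\in L^\infty$, then $\|f_0\|_{L^p}\le\|f_0\|_{L^\infty}^{1-1/p}$, and we let $p\to\infty$ in \eqref{bound}.
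\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Because $\log x\le x^{p-1}/(p-1)$, Theorem \ref{main} applies with
\[
E=\|f_0\|_{L^1_m},\qquad H=\frac{\|f_0\|_{L^p}^p}{p-1}.
\]
This gives $C_{f_0}$ and $C_2$. By the inequalities of Chebyshev and H\"older,
\[
\frac12\le\int_{\{v^0\le2E\}}f(t,v)\,dv\le|\{v^0\le2E\}|^{1-1/p}\,\|f(t)\|_{L^p}.
\]
So $\|f(t)\|_{L^p}$ is bounded below, and the constant term in \eqref{odi} is at most $C_1\|f\|_{L^p}^q$.
\end{proof}

It remains to justify the correction of the weight. This plays no part in the proofs above.

\begin{proposition}[Optimality of the weight]\label{sharp}
Let $1<p<\infty$ and $k>1/2$. There is a probability density $f_0\in L^p$, with all polynomial moments finite and $\int f_0|\log f_0|\,dv<\infty$, such that no solution as in Corollary \ref{cor} satisfies
\begin{equation}\label{false}
\frac d{dt}\|f\|_{L^p}^p\le C_1\|f\|_{L^p}^q-C_2\|f\|_{L^p_k}^p\qquad\text{for a.e. }t\in(0,1),
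\end{equation}
whatever the constants $C_1,C_2,q>0$.
\end{proposition}
\begin{proof}
For $n\ge1$, choose a set $A_n\subset\{n\le|v|<n+1\}$ of measure $2^{-np}n^{-k-1/2}$. Let $f_0$ be the multiple of $\sum_n2^n\one_{A_n}$ which has mass $1$. The masses of the pieces decay geometrically, so all moments and $\int f_0|\log f_0|\,dv$ are finite. Furthermore,
\[
\|f_0\|_{L^p}^p\approx\sum_nn^{-k-1/2}<\infty,\qquad \|f_0\|_{L^p_{k-1/2}}^p\approx\sum_nn^{-1}=\infty .
\]
By \eqref{Lf}, we have $\partial_tf\ge-8\sqrt{Ev^0}\,f$. Hence $f(t,v)\ge e^{-8\sqrt E}f_0(v)$ for $0\le t\le(v^0)^{-1/2}$, and so
\[
\int_0^1\|f\|_{L^p_k}^p\,dt\ge e^{-8p\sqrt E}\,\|f_0\|_{L^p_{k-1/2}}^p=\infty .
\]
On the other hand, $\|f\|_{L^p}^p$ is absolutely continuous on $[0,1]$ by Theorem \ref{main}. Integrating \eqref{false} would therefore make this integral finite.
\end{proof}

For $k=1$, this datum meets the hypotheses of \cite[Theorem 1.1]{JY} for every $\eta$. It also meets the conditions on the data in the existence theorem \cite[Theorem 4.2]{SY}, namely $f_0\in L^1_2$ and finite entropy.

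\end{document}
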